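\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Rqs}[thm]{Remarks}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Cn}{\mathfrak{C}^{\mathrm{nil}}}
\newcommand{\Cu}{\mathfrak{C}^{\mathrm{uni}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
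\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Nilpotent commuting varieties of graded Lie algebras\\ and conormal induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a conjecture of Bulois: the nilpotent commuting variety of a semisimple symmetric Lie algebra is equidimensional, and its irreducible components are indexed by the distinguished nilpotent orbits. The proof uses no classification and applies to every $\theta$-representation. It rests on an analogue of decomposition classes for commuting pairs, whose boundaries turn out to have pure codimension one. The same argument shows that the variety of commuting unipotent pairs of a semisimple group is equidimensional in every characteristic.
\end{abstract}

\section{Introduction}

Let $\g=\bigoplus_{i\in\Z/m\Z}\g_i$ be a cyclically graded semisimple Lie algebra over an algebraically closed field $\K$ of characteristic zero. Write $G$ for its adjoint group and $K\subset G$ for the connected subgroup with Lie algebra $\g_0$. The $K$-module $\g_1$ is a \emph{$\theta$-representation} in the sense of Vinberg \cite{Vi}, and $\g_{-1}$ is its dual. For $m=1$ we get the adjoint representation, and for $m=2$ the odd part $\pp$ of a symmetric Lie algebra $\g=\kk\oplus\pp$. The \emph{commuting variety} and the \emph{nilpotent commuting variety} are
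\[
\CC:=\{(x,y)\in\g_1\times\g_{-1}\mid [x,y]=0\},\qquad
\Cn:=\{(x,y)\in\CC\mid x,y\text{ nilpotent}\}.
\]
A nilpotent orbit $K.e\subset\g_1$ is \emph{distinguished} if all the elements of $\g_{-1}$ commuting with $e$ are nilpotent. The conormal bundle of such an orbit is dense in an irreducible component of $\Cn$, of dimension $\dim\g_1$. The problem is to decide whether $\Cn$ has other components, necessarily of smaller dimension.

\medskip

The answer is known when $m=1$. In this case $\CC$ is irreducible \cite{Ri}. Baranovsky \cite{Ba} related the irreducibility of $\Cn$ for $\mathfrak{sl}_n$ to Brian\c{c}on's theorem on the punctual Hilbert scheme of the plane \cite{Br}, and he conjectured that $\Cn$ is equidimensional for every $\g$. This was proved by Premet \cite{Pr}, who also covered good positive characteristic. His proof narrows down the orbits which could carry an extra component, and then eliminates them with the help of the classification of nilpotent orbits.

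When $m=2$, the variety $\CC$ is often reducible \cite{Pa,PY,Bu2}; see \cite{Pat} for recent work on longer tuples. Each of its components lies over a sheet of $\pp$, which is one of the reasons for studying these sheets \cite{SY}. Bulois conjectured in \cite{Bu1} that Premet's theorem nevertheless holds for all symmetric Lie algebras, and he checked this in many types by a case-by-case analysis. To our knowledge, the conjecture has remained open in general, and the only family studied for $m\geqslant3$ is that of quivers \cite{Lu2}.

Parabolic induction, which governs the closures of decomposition classes of $\g$ \cite{BK,Bo}, has no direct counterpart in $\pp$. Bulois and Hivert \cite{BH} replaced it by \emph{slice induction} and deduced that the closure of a decomposition class of $\pp$ is a union of classes. They expected a similar theory for $\theta$-representations, and its foundations were laid in \cite{CES}.

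\medskip

In this paper we develop such a theory for commuting pairs. The role of decomposition classes is played by subvarieties $C(\lf,\Od)\subset\CC$, which we call \emph{pieces}. They are introduced in Section~\ref{secpieces}. Our key result is that the boundary of a piece is a union of closures of pieces, \emph{each of codimension exactly one} (Theorem~\ref{boundary}). It has the following consequences, for every $m\geqslant 1$.
\begin{itemize}
\item \emph{The variety $\Cn$ is equidimensional of dimension $\dim\g_1$, and its irreducible components are in bijection with the distinguished nilpotent orbits} (Theorem~\ref{main}). For $m=2$ this is Bulois' conjecture. For $m=1$ we obtain a case-free proof of Premet's theorem in characteristic zero.
\item The intersection of $\Cn$ with any irreducible component of $\CC$ is also equidimensional of dimension $\dim\g_1$.
\item Inclusions between closures of pieces define a \emph{conormal induction}, which lies between the slice induction and the weak slice induction of \cite{BH}. It can always be split into steps of codimension one, and its rigid data parameterize the components of $\CC$ (Section~\ref{secind}).
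\end{itemize}
The method also applies to groups, with no restriction on the characteristic. We show in Section~\ref{secgroup} that the commuting unipotent pairs of a semisimple group $G$ form an equidimensional variety of dimension $\dim G$. This includes the bad primes, which are excluded in \cite{Pr}.

\medskip

For $\mathfrak{sl}_n$ and $m=1$, Theorem~\ref{boundary} says that joint eigenvalues can be made to collide one at a time, at the cost of one dimension for each collision. This principle is familiar for branched coverings and Hilbert schemes from the work of Gaffney and Lazarsfeld \cite{GL,Ga}. Our proof takes place on a finite cover of the closure of a piece, modelled on the normalized isospectral commuting variety of Ginzburg \cite{Gi}. On this cover, we identify the boundary with the locus of poles of a rational map to an affine variety.

We do not classify the orbits which are rigid for conormal induction. Thus an explicit list of the components of $\CC$ itself is still missing.

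\section{Pieces of the commuting variety}\label{secpieces}

We keep the notation of the introduction, and we put $N:=\dim\g_1$. Fix a primitive $m$-th root of unity $\zeta$, and let $\theta$ be the automorphism of $\g$ which acts on $\g_i$ by $\zeta^i$. The centralizer of $x$ is denoted by $\g^x$, and $\g^{x,y}:=\g^x\cap\g^y$. We need three facts from \cite{Vi}:
\begin{itemize}
\item the Jordan components $x_s,x_n$ of an element $x\in\g_i$ belong to $\g_i$;
\item there are finitely many nilpotent $K$-orbits in $\g_1$;
\item every semisimple element of $\g_1$ is $K$-conjugate to an element of a fixed Cartan subspace, that is, of a fixed maximal subspace of commuting semisimple elements.
\end{itemize}
The \emph{semisimple part} of $(x,y)\in\CC$ is the pair $(x_s,y_s)\in\CC$.

Under the Killing form, $\g^x\cap\g_{-1}$ is the annihilator of $[\g_0,x]$ for any $x\in\g_1$. Hence, for an orbit $\Od\subset\g_1$, the set
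\[T(\Od):=\{(x,y)\in\CC\mid x\in\Od\}\]
is the conormal bundle of $\Od$. It is irreducible of dimension $N$, and we denote its closure by $\Lambda(\Od)$. Finitely many of the sets $T(\Od)$ cover $\Cn$, which gives the following well-known statement.

\begin{lm}\label{upper}
We have $\dim\Cn\leqslant N$. The irreducible components of $\Cn$ of dimension $N$ are the varieties $\Lambda(\Od)$ with $\Od$ distinguished, and these are pairwise distinct.
\end{lm}

Following \cite{BH}, we say that a Levi subalgebra $\lf$ \emph{arises from $\g_1$} if $\lf=\g^v$ for some semisimple $v\in\g_1$. There are finitely many of them up to $K$-conjugacy. We then have a decomposition into graded subspaces
\[\g=\zz\oplus\lf'\oplus\lf^{\perp},\]
where $\zz$ is the center of $\lf$, $\lf'=[\lf,\lf]$ and $\lf^\perp=[\g,v]$. The \emph{rank} of $\lf$ is
\[r(\lf):=\dim\zz_1=\dim\zz_{-1}.\]
It vanishes only for $\lf=\g$. Let $K_\lf\subset K$ be the connected reductive subgroup with Lie algebra $\lf_0$. Its orbits in $\lf'_1$ are those attached to the graded Lie algebra $\lf'$. Since $\ad v$ maps $\lf_0^\perp$ isomorphically onto $\lf_1^\perp$, we have
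\begin{equation}\label{dimKL}
\dim K/K_\lf=N-r(\lf)-\dim\lf'_1 .
\end{equation}
Finally, we set
\[A_\lf:=\zz_1\times\zz_{-1},\qquad A_\lf^\bullet:=\{(s,t)\in A_\lf\mid \g^{s,t}=\lf\}.\]
The second set is open and dense in the first one.

\begin{lm}\label{levi}
Let $(s,t)$ and $(s',t')$ be pairs of semisimple elements belonging to $\CC$.
\begin{enumerate}[(i)]
\item The Levi subalgebra $\g^{s,t}$ arises from $\g_1$.
\item If $s+ct$ and $s'+ct'$ are $G$-conjugate for all $c\in\K$, then $r(\g^{s,t})=r(\g^{s',t'})$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\zz$ be the center of $\g^{s,t}$.

(i) The space $\zz$ is the Lie algebra of a $\theta$-stable torus. So it has a $\mathbb Q$-structure for which $\theta$ and the weights of $\zz$ in $\g$ are rational. The eigenspaces $\zz_1$ and $\zz_{-1}$ are conjugate under $\mathrm{Gal}(\mathbb Q(\zeta)/\mathbb Q)$. Therefore a weight which vanishes on $\zz_1$ also vanishes on $\zz_{-1}$, hence on $s$ and $t$, and so it is zero. Thus $\g^{s,t}=\g^v$ for general $v\in\zz_1$.

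(ii) Conjugate both pairs into the same Cartan subalgebra. Some element of the Weyl group sends $s+ct$ to $s'+ct'$ for infinitely many $c$. It follows that the original pairs satisfy $(s',t')=g.(s,t)$ for some $g\in G$. The element $\theta^{-1}g^{-1}\theta g$ of $G$ fixes $s$ and $t$. Centralizers in $G$ of semisimple elements of $\g$ are connected, so this element lies in the Levi subgroup with Lie algebra $\g^{s,t}$, and it acts trivially on $\zz$. Hence $g$ induces a graded isomorphism from $\zz$ onto the center of $\g^{s',t'}$.
\end{proof}

We can now define the \emph{rank} of a pair $(x,y)\in\CC$ to be $r(\g^{x_s,y_s})$. The pairs of rank $0$ are the points of $\Cn$. Note that
\begin{equation}\label{drop}
(s,t)\in A_\lf\setminus A_\lf^\bullet\quad\Longrightarrow\quad r(\g^{s,t})<r(\lf).
\end{equation}
Indeed, the center of $\g^{s,t}$ is contained in $\zz$ and does not contain $v$.

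\begin{defi}
A \emph{distinguished datum} is a pair $(\lf,\Od)$, where $\lf$ arises from $\g_1$ and $\Od\subset\lf'_1$ is a distinguished nilpotent orbit of the graded Lie algebra $\lf'$. Let $\Lambda_\lf(\Od)\subset\lf'_1\times\lf'_{-1}$ be the closure of its conormal bundle. The \emph{piece} defined by $(\lf,\Od)$ is
\[C(\lf,\Od):=K.\big(A_\lf^\bullet+\Lambda_\lf(\Od)\big)\subset\CC .\]
The rank of the datum, or of the piece, is $r(\lf)$.
\end{defi}

Distinct pieces may intersect. At this stage we do not know that the pieces cover $\CC$: for pairs of rank $0$, this is exactly the conjecture.

\begin{lm}\label{dims}
\begin{enumerate}[(i)]
\item A piece of rank $r$ is irreducible of dimension $N+r$. It determines its datum up to $K$-conjugacy.
\item Let $D\subset\CC$ be closed and irreducible of dimension $N+r$. If all the points of $D$ have rank at most $r$, then $D$ is the closure of a piece of rank $r$.
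\item Every point of $\Cn$ belongs to the closure of some piece.
\end{enumerate}
\end{lm}

\begin{proof}
By the Jordan decomposition and Lemma~\ref{levi}(i), $\CC$ is a finite union of irreducible sets $K.(A_\lf^\bullet+Z)$, where $\lf$ arises from $\g_1$ and $Z$ is an irreducible component of the nilpotent commuting variety of $\lf'$. The morphism
\[K\times^{K_\lf}(A_\lf^\bullet+Z)\longrightarrow\CC\]
has finite fibers, because the image of a point $[k,\cdot]$ determines $k.\lf$, and $K_\lf$ has finite index in $N_K(\lf)$. Put $\delta(Z):=\dim\lf'_1-\dim Z$. Then \eqref{dimKL} gives
\[\dim K.(A_\lf^\bullet+Z)=N+r(\lf)-\delta(Z).\]
By Lemma~\ref{upper} applied to $\lf'$, we have $\delta(Z)\geqslant0$, with equality if and only if $Z=\Lambda_\lf(\Od)$ for a distinguished orbit $\Od$. This proves (ii) and the first half of (i). The datum is recovered from a general point $(x,y)$ of the piece as $\lf=\g^{x_s,y_s}$ and $\Od=K_\lf.x_n$.

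(iii) Let $(x,y)\in\Cn$. The irreducible variety $T(K.x)$ contains $(x,y)$, and it is covered by finitely many sets $K.\big((\{0\}\times\zz_{-1})+Z\big)$, with $\lf$ and $Z$ as above. So it lies in the closure of one of them. This set has dimension at most $N-\delta(Z)$ by \eqref{dimKL}, whereas $\dim T(K.x)=N$. Hence $\delta(Z)=0$, and $T(K.x)$ lies in the closure of the piece $K.(A_\lf^\bullet+Z)$.
\end{proof}

\section{Boundaries of pieces}\label{secboundary}

We begin with two general lemmas. They hold over an algebraically closed field of any characteristic, and we will use them again in Section~\ref{secgroup}.

Let $f:X\to X'$ be a dominant morphism between irreducible affine varieties of the same dimension, with $X$ normal. Define an affine variety $Y$ by letting $\K[Y]$ be the integral closure of $\K[X']$ in the field $\K(X)$. Since $\K[Y]\subset\K[X]$, the morphism $f$ factors as
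\begin{equation}\label{fact}
X\xrightarrow{\ \phi\ }Y\xrightarrow{\ \nu\ }X',
\end{equation}
where $\phi$ is birational and $\nu$ is finite and surjective. We regard the elements of $\K[X]$ as rational functions on $Y$. Let $Y^\circ\subset Y$ be the open set on which all of them are regular.

\begin{lm}\label{poles}
\begin{enumerate}[(i)]
\item Each irreducible component of $Y\setminus Y^\circ$ has codimension one in $Y$.
\item Let $F$ be a finite morphism from $X$ to an affine variety. If the rational map $F\circ\phi^{-1}$ is regular at $p\in Y$, then $p\in Y^\circ$.
\item Every point of $Y^\circ$ is of the form $\phi(w)$, where $w$ is an isolated point of $f^{-1}(f(w))$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $Y$ is normal, $Y\setminus Y^\circ$ is the union of the polar divisors of a finite set of generators of $\K[X]$. This gives (i). In (ii), the elements of $\K[X]$ are integral over the local ring of $Y$ at $p$, so they belong to this ring. Finally, $\phi^{-1}$ is a morphism on $Y^\circ$, so $\phi$ restricts to an isomorphism $\phi^{-1}(Y^\circ)\to Y^\circ$. As $\nu$ is finite, (iii) follows.
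\end{proof}

\begin{lm}\label{projector}
\begin{enumerate}[(i)]
\item Let $L$ be a Levi subgroup of a semisimple group $G$. Let $\Pi\in\End(\g)$ be the projection onto $\lf=\operatorname{Lie}L$ along the remaining root spaces. Then the morphism $G/L\to\End(\g)$, $gL\mapsto g.\Pi:=\Ad(g)\,\Pi\Ad(g)^{-1}$, is finite.
\item Let $a$ be a morphism from a variety $Y$ to $\End(\g)$. Assume that its characteristic polynomial is $\lambda^dP(\lambda)$, with $P\in\K[Y][\lambda]$. On the open set where $P(0)\neq0$, the spectral projection onto the generalized kernel of $a$ is a morphism.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Choose a maximal torus $T\subset L$ and a Borel subgroup $B\supset T$ of $G$. Since $T$ fixes $\Pi$, the set $B.\Pi$ is an orbit of a unipotent group, so it is closed. Since $G/B$ is complete, $G.\Pi$ is closed too.

It remains to see that $L$ has finite index in the stabilizer of $\Pi$. Otherwise the Lie algebra of this stabilizer would contain a root vector $e_\alpha\notin\lf$, and $\ad e_\alpha$ would preserve the image and the kernel of $\Pi$. This forces $[e_\alpha,\operatorname{Lie}T]=0$ and $[e_\alpha,e_{-\alpha}]=0$. So the characteristic is a prime which divides both the character $\alpha$ and the cocharacter $\alpha^\vee$, contradicting $\langle\alpha,\alpha^\vee\rangle=2$.

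(ii) This projection is $1-\big(1-P(a)/P(0)\big)^d$.
\end{proof}

We return to the setting of Section~\ref{secpieces}.

\begin{thm}\label{boundary}
Let $C$ be a piece of rank $r\geqslant1$. Then $C$ is open in $\overline C$, and $\overline C\setminus C$ is a finite union of closures of pieces of rank $r-1$.
\end{thm}

\begin{proof}
Write $C=C(\lf,\Od)$ with $\lf=\g^v$ and $v\in\g_1$, and let $\widetilde\Lambda$ be the normalization of $\Lambda_\lf(\Od)$. Since $K_\lf$ is reductive, the normal irreducible variety
\[X:=K\times^{K_\lf}\big(A_\lf\times\widetilde\Lambda\big)\]
is affine. Consider a point $w=[k,(s,t),z]$ of $X$, with $z$ lying over $(n,n')\in\Lambda_\lf(\Od)$. We put
\[f(w):=k.(s+n,\,t+n').\]
This defines a dominant morphism $f:X\to\overline C$, and both varieties have dimension $N+r$. Let $Y,\phi,\nu$ and $Y^\circ$ be as in \eqref{fact}.

If $\alpha$ is a weight of $\zz$ in $\g$ and $f(w)=(x,y)$, then $\alpha(s)$ and $\alpha(t)$ are eigenvalues of $\ad x$ and $\ad y$. These functions of $w$ are therefore integral over $\K[\overline C]$. Since the weights span $\zz^*$, the map $w\mapsto(s,t)$ factors through a morphism
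\[\pi:Y\longrightarrow A_\lf .\]
In the rest of the proof, for $p\in Y$, we write $\nu(p)=(x,y)$ and $\pi(p)=(s,t)$. For every $c\in\K$ and every $\chi\in\K[\g]^G$, we have
\begin{equation}\label{inv}
\chi(x+cy)=\chi(s+ct).
\end{equation}
Indeed, this holds on the dense subset $\phi(X)$, because $n+cn'$ is nilpotent and commutes with $s+ct$. So $x_s+cy_s$ is $G$-conjugate to $s+ct$, and Lemma~\ref{levi}(ii) shows that
\begin{equation}\label{rank}
\text{the rank of $\nu(p)$ is $r(\g^{s,t})$.}
\end{equation}
The main point is the equality
\begin{equation}\label{key}
Y^\circ=\pi^{-1}(A_\lf^\bullet).
\end{equation}

\smallskip
\emph{Proof of the inclusion $\supset$.} Let $L=G^v$, and let $\Pi$ be as in Lemma~\ref{projector}. At a $\theta$-fixed point of $G/L$, the $\theta$-fixed part of the tangent space is the image of $\g_0$. So the $K$-orbits in $(G/L)^\theta$ are all open, hence all closed. It follows that $K/K_\lf\to G/L$ is finite. The morphism $w\mapsto(kK_\lf,f(w))$ from $X$ to $K/K_\lf\times\g\times\g$ is finite as well. By Lemma~\ref{projector}(i), we obtain a finite morphism
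\[F:X\longrightarrow\End(\g)\times\g\times\g,\qquad w\longmapsto(k.\Pi,\,f(w)).\]

Let $p_0\in Y$ satisfy $\pi(p_0)=(s_0,t_0)\in A_\lf^\bullet$, and choose $c\in\K$ such that $\g^{s_0+ct_0}=\lf$. By \eqref{inv}, the characteristic polynomial of $a(p):=\ad(x+cy)$ is
\[\lambda^{\dim\lf}\prod_\alpha\big(\lambda-\alpha(s+ct)\big),\]
where $\alpha$ runs over the weights of $\zz$ in $\lf^\perp$, counted with multiplicities. None of the functions $\alpha(s+ct)$ vanishes at $p_0$. By Lemma~\ref{projector}(ii), the spectral projection onto the generalized kernel of $a$ is regular on a neighborhood of $p_0$. At a point $\phi(w)$ of this neighborhood, it equals $k.\Pi$. Hence $F\circ\phi^{-1}$ is regular at $p_0$, and $p_0\in Y^\circ$ by Lemma~\ref{poles}(ii).

\smallskip
\emph{Proof of the inclusion $\subset$.} By Lemma~\ref{poles}(iii), it suffices to show that a point $w=[k,(s,t),z]$ with $(s,t)\notin A_\lf^\bullet$ is not isolated in its fiber under $f$. We may take $k=1$.

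The space $\g^{s,t}\cap\lf^\perp$ is non-zero, and it is stable under the commuting nilpotent operators $\ad n$ and $\ad n'$. Hence their common kernel
\[E:=\g^{s,t}\cap\g^{n,n'}\cap\lf^\perp\]
is a non-zero graded subspace of $\g$. The operator $\ad v$ has degree one, preserves $E$, and is injective on $E$. So \emph{all} the graded components of $E$ are non-zero, and in particular $E_0\neq0$. Thus the identity component of the stabilizer of $f(w)$ in $K$ is not contained in $K_\lf$. The orbit of $w$ under this group has positive dimension and lies in $f^{-1}(f(w))$. This proves \eqref{key}.

\smallskip
By \eqref{key} and Lemma~\ref{poles}(iii), we have $\nu(Y^\circ)=C$. By \eqref{key}, \eqref{rank} and \eqref{drop}, the points of the closed set $\nu(Y\setminus Y^\circ)$ have rank at most $r-1$. This set is therefore $\overline C\setminus C$. Since $\nu$ is finite, Lemma~\ref{poles}(i) shows that all its irreducible components have dimension $N+r-1$. They are closures of pieces of rank $r-1$ by Lemma~\ref{dims}(ii).
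\end{proof}

\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item The variety $\Cn$ is equidimensional of dimension $\dim\g_1$. The map $\Od\mapsto\Lambda(\Od)$ is a bijection from the set of distinguished nilpotent orbits of $\g_1$ to the set of irreducible components of $\Cn$.
\item The pieces cover $\CC$. For each $r$, the pairs of rank $r$ form a locally closed subset of $\CC$, whose irreducible components are the pieces of rank $r$.
\item Let $D$ be the closure of a piece, for instance an irreducible component of $\CC$. Then $D\cap\Cn$ is a non-empty union of irreducible components of $\Cn$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be a piece of rank $r$, and let $p\in\overline C\cap\Cn$. If $r\geqslant1$, then $p\notin C$. By Theorem~\ref{boundary}, $p$ lies in the closure of a piece of rank $r-1$ contained in $\overline C$. After $r$ steps, we reach a piece of rank $0$, that is, a distinguished orbit $\Od$ such that
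\[p\in\Lambda(\Od)\subset\overline C .\]
Together with Lemmas~\ref{dims}(iii) and~\ref{upper}, this proves (i). Since $(0,0)\in\overline C$, it also proves (iii) for closures of pieces.

Applying (i) to the algebras $\lf'$, we see that every pair of rank $r$ lies in a piece of rank $r$. In particular, each component of $\CC$ is the closure of a piece. By Theorem~\ref{boundary}, the set of pairs of rank at most $r$ is closed, and a piece of rank $r$ is closed in the set of pairs of rank $r$. All pieces of rank $r$ have the same dimension, so (ii) follows.
\end{proof}

\begin{ex}
Take the symmetric pair $(\mathfrak{sl}_n,\mathfrak{so}_n)$ with $n\geqslant2$. A nilpotent symmetric matrix is an orthogonal sum of Jordan blocks, so it is distinguished only when it is regular. The regular nilpotent symmetric matrices form one $SO_n$-orbit when $n$ is odd and two when $n$ is even. Hence the variety of pairs of commuting nilpotent symmetric $n\times n$ matrices is irreducible for odd $n$ and has two components for even $n$. Its components have dimension $\binom{n+1}{2}-1$.
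\end{ex}

\begin{Rqs}
\begin{enumerate}[-]
\item For inner gradings of $\mathfrak{sl}_n$ with $m\geqslant2$, Theorem~\ref{main}(i) is Lusztig's theorem on the nilpotent variety of a cyclic quiver \cite{Lu2}. This case of Lusztig's theorem and the theorem of Premet thus have a common proof.
\item The methods of \cite{Pr,Bu1} use the action of $GL_2$ which mixes $x$ and $y$. There is no such action when $m\geqslant3$.
\item One can view $\g_1\times\g_{-1}$ as $(\g\otimes\K^2)^\Gamma$, where $\Gamma\subset SL_2$ is a cyclic group acting on $\g$. Theorem~\ref{main}(i) says that the commuting nilpotent pairs have pure half dimension in this space. This fails for every non-cyclic finite $\Gamma\subset SL_2$. Indeed, let $\Gamma$ act on $\mathfrak{so}_5=\bigwedge^2\big(\K\oplus(\K^2\otimes\K^2)\big)$ through the first factor $\K^2$, with basis $e_1,e_2$. The invariant pairs form a plane. Up to a change of basis they are the pairs $(e_1\otimes u,e_2\otimes u)$, $u\in\K^2$, in the odd part of $(\mathfrak{so}_5,\mathfrak{so}_4)$. Such a pair commutes only if $u=0$.
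\end{enumerate}
\end{Rqs}

\section{Conormal induction}\label{secind}

Theorem~\ref{boundary} can be restated in the language of induction, as is done for decomposition classes in \cite{Bo,BH}. Data are considered up to $K$-conjugacy.

\begin{defi}
Given distinguished data $(\lf,\Od)$ and $(\mathfrak m,\Od')$, we say that the first one \emph{conormally induces} the second one if $C(\mathfrak m,\Od')\subset\overline{C(\lf,\Od)}$. A distinguished orbit $\Od\subset\g_1$ is \emph{conormally rigid} if $(\g,\Od)$ is not conormally induced by any datum of rank one.
\end{defi}

\begin{cor}\label{corind}
\begin{enumerate}[(i)]
\item The closure of $C(\lf,\Od)$ is the union of the pieces whose data are conormally induced by $(\lf,\Od)$.
\item A conormal induction between distinct data is a composite of conormal inductions which lower the rank by one.
\item The irreducible components of $\CC$ are the varieties $\overline{C(\lf,\Od)}$ such that $\Od$ is conormally rigid in $\lf'$.
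\end{enumerate}
\end{cor}

\begin{proof}
Statements (i) and (ii) follow from Theorem~\ref{boundary} by induction on the rank. Since the pieces cover $\CC$, (ii) shows that $\Lambda(\Od)$ is a component of $\CC$ if and only if $\Od$ is conormally rigid.

It remains to show that $\overline{C(\lf,\Od)}$ is a component of $\CC$ if and only if $\Lambda_\lf(\Od)$ is a component of the commuting variety $\CC(\lf')$ of $\lf'$. This is the usual reduction to a Levi subalgebra (compare \cite{PY,Bu2}). As in \cite[Lemma~2.1]{BH}, consider the open subset $U_\lf:=\{x\in\lf_1\mid\g^x\subset\lf\}$ of $\lf_1$. For $x\in U_\lf$ we have $[\lf_0^\perp,x]=\lf_1^\perp$. So the action map $K\times U_\lf\to\g_1$ is smooth, of relative dimension $\dim K_\lf$. Its base change along the first projection $\pr:\CC\to\g_1$ is the action map
\[K\times\pr^{-1}(U_\lf)\longrightarrow\CC,\]
and $\pr^{-1}(U_\lf)$ is open in $A_\lf+\CC(\lf')$. For general $a\in A_\lf$ and $z\in\Lambda_\lf(\Od)$, the local dimensions therefore satisfy
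\[\dim_{a+z}\CC-\dim C(\lf,\Od)=\dim_z\CC(\lf')-\dim\Lambda_\lf(\Od).\]
Each side vanishes exactly when the corresponding subvariety is dense in a component.
\end{proof}

We now compare this notion with slice induction. The decomposition class of a datum is
\[J(\lf,\Od):=K.\big(\{s\in\zz_1\mid\g^s=\lf\}+\Od\big)\subset\g_1 .\]
For such a class $J$, let $\overline J^{\bullet}$ be the set of points of $\overline J$ whose $K$-orbit has maximal dimension. When $m\leqslant2$, it is proved in \cite[Theorem~3.5, Lemma~3.6]{BH} that $J$ slice induces $J'$ if and only if $J'\subset\overline J^\bullet$, and that $J$ weakly slice induces $J'$ if and only if $J'\subset\overline J$.

\begin{prop}\label{compare}
Let $J,J'$ be the decomposition classes, and $C,C'$ the pieces, of two distinguished data. Then
\[J'\subset\overline J^\bullet\quad\Longrightarrow\quad C'\subset\overline C\quad\Longrightarrow\quad J'\subset\overline J .\]
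\end{prop}

\begin{proof}
If $\g^s=\lf$ and $n\in\Od$, then $\g^{s+n}\cap\g_{-1}=\zz_{-1}\oplus(\g^n\cap\lf'_{-1})$. So $\pr^{-1}(J)$ is a dense subset of $C$, and likewise for $J'$ and $C'$. This gives the second implication. Over the irreducible variety $\overline J^\bullet$, the projection $\pr$ is a vector bundle. Hence $\pr^{-1}(J)$ is dense in $\pr^{-1}(\overline J^\bullet)$, which gives the first one.
\end{proof}

Neither implication can be reversed. When $m=1$, the datum formed by a Cartan subalgebra and the zero orbit conormally induces every distinguished orbit, because $\CC$ is irreducible \cite{Ri}. The only nilpotent orbit which it slice induces is the regular one. The next example provides conormally rigid orbits in a symmetric Lie algebra, although every orbit lies in the closure of the open decomposition class.

\begin{ex}
Let $m=2$ and $\g=\mathfrak{sl}(V_a\oplus V_b)$, where $\dim V_a=q>p=\dim V_b\geqslant1$ and $\g_1$ consists of the maps exchanging $V_a$ and $V_b$. Consider the open set
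\[\Omega:=\{(x,y)\in\CC\mid(\alpha x+\beta y)(V_a)=V_b\text{ for all }(\alpha,\beta)\neq(0,0)\}.\]
We claim that $\Omega\subset\Cn$. Suppose that a point of $\Omega$ has a joint eigenvalue $(\lambda,\mu)\neq(0,0)$. The generalized eigenspaces for $\pm(\lambda,\mu)$ span a graded direct summand $V'$. On $V'$, some linear combination $z$ of $x$ and $y$ is invertible. Then $z^{-1}(\mu x-\lambda y)$ is both nilpotent and surjective on $V_a'\neq0$, which is absurd. Consequently, if $(x,y)\in\Omega$, then $K.x$ is distinguished and $\Lambda(K.x)$ is a component of $\CC$.

Now let $d_0>d_1>\cdots$ be a partition with $\sum d_{2j}=q$ and $\sum d_{2j+1}=p$. Let $W_j$ be the space of forms of degree $d_j-1$ in two variables $\xi,\eta$. Multiplication by $\xi^{d_j-d_{j+1}}$ and by $\xi^{d_j-d_{j+1}-1}\eta$ gives two families of maps $W_{j+1}\to W_j$. They commute, and their non-zero linear combinations are injective. With $V_a=\bigoplus W_{2j}^*$ and $V_b=\bigoplus W_{2j+1}^*$, the transposed maps form a point $(x,y)$ of $\Omega$, and the Jordan type of $x$ is the partition dual to $(d_j)$. Each such partition thus gives its own conormally rigid orbit. Compare \cite[Proposition~4.4]{PY}, where the number of components of $\CC$ is shown to be unbounded in this family.
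\end{ex}

\section{Unipotent pairs in arbitrary characteristic}\label{secgroup}

In this section, $\K$ is an algebraically closed field of any characteristic and $G$ is a connected semisimple group over $\K$. Varieties and centralizers are taken with their reduced structure. Let $\CC(G)\subset G\times G$ be the variety of commuting pairs, and $\Cu(G)$ the subvariety of commuting unipotent pairs. The main result of this section is the following. In good characteristic, it can be deduced from \cite{Pr}.

\begin{thm}\label{group}
The variety $\Cu(G)$ is equidimensional of dimension $\dim G$. Its irreducible components are the closures of the sets $G.(\{u\}\times\Gamma)$, where $u$ is unipotent and $\Gamma$ is a connected component of the centralizer $G^u$ which consists of unipotent elements.
\end{thm}

For any $u\in G$ and any connected component $\Gamma$ of $G^u$, the set $G.(\{u\}\times\Gamma)$ is irreducible of dimension $\dim G$. There are finitely many unipotent classes \cite{Lu1}. So the second assertion of the theorem follows from the first one, and
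\begin{equation}\label{upperG}
\dim\Cu(L)\leqslant\dim L'
\end{equation}
for every Levi subgroup $L$, with derived group $L'$.

We use three more standard facts. A subgroup of a connected reductive group which consists of unipotent elements lies in a Borel subgroup \cite{BT}. Commuting semisimple elements of a connected solvable group lie in a common torus \cite[10.6]{Bor}. In a connected group, a unipotent element which commutes with a semisimple element lies in the connected centralizer of the latter \cite[11.12]{Bor}.

Fix a maximal torus $T$ of $G$. For a Levi subgroup $L\supset T$ with connected center $Z_L$, we set $r(L):=\dim Z_L$ and $A_L:=Z_L\times Z_L$. Let $A_L^\bullet\subset A_L$ be the dense open set of pairs whose connected centralizer is $L$. A \emph{piece} of rank $r(L)$ is now a set
\[C(L,\Lambda):=G.(A_L^\bullet\,\Lambda),\]
where $\Lambda$ is an irreducible component of $\Cu(L)$ of dimension $\dim L'$. The morphism $G\times^L(A_L^\bullet\times\Lambda)\to C(L,\Lambda)$ has finite fibers, so the piece has dimension $\dim G+r(L)$.

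Connected centralizers of semisimple elements of $G$ need not be Levi subgroups. The next lemma shows that this causes no trouble along a subvariety which contains a unipotent pair.

\begin{lm}\label{near1}
Let $D$ be an irreducible variety, with morphisms $\nu:D\to\CC(G)$ and $\pi:D\to T\times T$. Assume that $(1,1)\in\pi(D)$, and that the semisimple part of $\nu(p)$ is conjugate to $\pi(p)$ for all $p\in D$. Let $\Phi_D$ be the set of roots which are identically $1$ on both coordinates of $\pi$.

Then $\Phi_D$ is the root system of a Levi subgroup $M\supset T$, and $\pi(D)\subset A_M$. Moreover, there is an irreducible component $\Lambda$ of $\Cu(M)$ such that
\[\nu(D)\subset\overline{G.(A_M\Lambda)}\qquad\text{and}\qquad\dim\nu(D)\leqslant\dim G/M+\dim\pi(D)+\dim\Lambda .\]
\end{lm}

\begin{proof}
Let $S$ be the identity component of $\bigcap_{\alpha\in\Phi_D}\ker\alpha$, and let $M$ be its centralizer. Since $\pi(D)$ is connected and contains $(1,1)$, it lies in $S\times S$. Hence the roots of $M$ are exactly the elements of $\Phi_D$, and $S=Z_M$. For general $p\in D$, the connected centralizer of $\pi(p)$ is $M$. It contains every unipotent element commuting with $\pi(p)$, by two applications of the third fact above. So $\nu(p)\in G.\big(\pi(D)\,\Cu(M)\big)$, and we conclude by the irreducibility of $D$.
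\end{proof}

\begin{lm}\label{coverG}
Every point of $\Cu(G)$ belongs to the closure of some piece.
\end{lm}

\begin{proof}
Let $(u,u')\in\Cu(G)$, and let $\Gamma$ be the component of $G^u$ containing $u'$. Map $E:=G.(\{u\}\times\Gamma)$ to the quotient $T/W$ of $T$ by the Weyl group, sending $(x,y)$ to the class of $y_s$. Let $D$ be an irreducible component of $E\times_{T/W}T$ whose projection $\nu$ to $E$ is surjective, and put $\pi((x,y),t):=(1,t)$. Lemma~\ref{near1} applies, and here $\dim\pi(D)\leqslant r(M)$. So
\[\dim G=\dim E\leqslant\dim G-\dim M'+\dim\Lambda .\]
By \eqref{upperG}, we get $\dim\Lambda=\dim M'$. Thus $C(M,\Lambda)$ is a piece whose closure contains $E$.
\end{proof}

\begin{prop}\label{boundaryG}
Let $C$ be a piece of rank $r\geqslant1$. Every point of $\overline C\cap\Cu(G)$ belongs to the closure of a piece of rank $r-1$.
\end{prop}

\begin{proof}
Write $C=C(L,\Lambda)$, and let $\widetilde\Lambda$ be the normalization of $\Lambda$. We apply \eqref{fact} to the morphism
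\[f:X:=G\times^L\big(A_L\times\widetilde\Lambda\big)\longrightarrow\overline C,\qquad w=[g,(s,t),z]\longmapsto g.(su,tu'),\]
where $(u,u')\in\Lambda$ is the image of $z$. Every character $\chi$ of $Z_L$ occurs in some $G$-module, where $\chi(s)$ and $\chi(t)$ are eigenvalues of the two coordinates of $f(w)$. As before, $w\mapsto(s,t)$ therefore factors through a morphism $\pi:Y\to A_L$.

Fix a Borel subgroup $B\supset T$. Consider the set of $p\in Y$ such that $\nu(p)$ is conjugate to an element of $B\times B$ whose image in $T\times T$ is $\pi(p)$. It is closed, because $G/B$ is complete. It contains $\phi(X)$, because $u$ and $u'$ lie in a common Borel subgroup of $L$. So it equals $Y$. By the second fact above, the semisimple part of $\nu(p)=(x,y)$ is conjugate to $\pi(p)=(s,t)$ for every $p\in Y$.

We claim that $Y^\circ=\pi^{-1}(A_L^\bullet)$. First let $p_0\in\pi^{-1}(A_L^\bullet)$. For $c\in\K$, the endomorphism $a(p):=(\Ad x-1)+c(\Ad y-1)$ of $\g$ has characteristic polynomial
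\[\lambda^{\dim L}\prod_\alpha\big(\lambda-(\alpha(s)-1)-c(\alpha(t)-1)\big),\]
where $\alpha$ runs over the roots of $G$ which are not roots of $L$. For general $c$, the product has non-zero constant term at $p_0$. By Lemma~\ref{projector}(ii), the rational map $\phi(w)\mapsto g.\Pi$ is regular at $p_0$. The morphism $w\mapsto(g.\Pi,f(w))$ is finite by Lemma~\ref{projector}(i), so $p_0\in Y^\circ$ by Lemma~\ref{poles}(ii).

Conversely, let $w=[1,(s,t),z]$ with $(s,t)\notin A_L^\bullet$. Then $L$ is a Levi factor of a proper parabolic subgroup of the connected centralizer of $(s,t)$. Let $R\neq1$ be the unipotent radical of this parabolic subgroup, and let $U$ be a maximal connected unipotent subgroup of $L$ containing $u$ and $u'$. Since $R$ is connected and normal in the connected nilpotent group $UR$, it meets the center of $UR$ in a subgroup of positive dimension. This subgroup fixes $f(w)$ and meets $L$ trivially. So $w$ is not isolated in its fiber, and the claim follows from Lemma~\ref{poles}(iii).

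Now let $p\in Y$ lie over a unipotent pair. Then $\pi(p)=(1,1)\notin A_L^\bullet$. By the claim and Lemma~\ref{poles}(i), $p$ lies on an irreducible divisor $D\subset Y$ with $\pi(D)\cap A_L^\bullet=\emptyset$. Since $D$ is irreducible, $\Phi_D$ strictly contains the root system of $L$. The Levi subgroup $M$ given by Lemma~\ref{near1} therefore satisfies $r(M)\leqslant r-1$. Let $\Lambda'$ be the component of $\Cu(M)$ given by the same lemma. As $\nu$ is finite, \eqref{upperG} yields
\[\dim G+r-1=\dim\nu(D)\leqslant\dim G/M+2r(M)+\dim\Lambda'\leqslant\dim G+r(M).\]
Hence $r(M)=r-1$ and $\dim\Lambda'=\dim M'$. So $C(M,\Lambda')$ is a piece of rank $r-1$, and its closure contains $\nu(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
By Lemma~\ref{coverG} and repeated use of Proposition~\ref{boundaryG}, every point of $\Cu(G)$ lies in the closure of a piece of rank $0$. Such a piece is an irreducible component of $\Cu(G)$ of dimension $\dim G$.
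\end{proof}

\begin{thebibliography}{CES}

\bibitem[Ba]{Ba} V.~Baranovsky, The variety of pairs of commuting nilpotent matrices is irreducible, \emph{Transform. Groups} \textbf{6} (2001), 3--8.

\bibitem[BH]{BH} M.~Bulois and P.~Hivert, Sheets in symmetric Lie algebras and slice induction, \emph{Transform. Groups} \textbf{21} (2016), 355--375; arXiv:1407.1010.

\bibitem[BK]{BK} W.~Borho and H.~Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, \emph{Comment. Math. Helv.} \textbf{54} (1979), 61--104.

\bibitem[Bo]{Bo} W.~Borho, \"Uber Schichten halbeinfacher Lie-Algebren, \emph{Invent. Math.} \textbf{65} (1981), 283--317.

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics \textbf{126}, Springer, 1991.

\bibitem[Br]{Br} J.~Brian\c{c}on, Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$, \emph{Invent. Math.} \textbf{41} (1977), 45--89.

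\bibitem[BT]{BT} A.~Borel and J.~Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs~I, \emph{Invent. Math.} \textbf{12} (1971), 95--104.

\bibitem[Bu1]{Bu1} M.~Bulois, Composantes irr\'eductibles de la vari\'et\'e commutante nilpotente d'une alg\`ebre de Lie sym\'etrique semi-simple, \emph{Ann. Inst. Fourier} \textbf{59} (2009), 37--80.

\bibitem[Bu2]{Bu2} M.~Bulois, Irregular locus of the commuting variety of reductive symmetric Lie algebras and rigid pairs, \emph{Transform. Groups} \textbf{16} (2011), 1027--1061; arXiv:1009.0688.

\bibitem[CES]{CES} G.~Carnovale, F.~Esposito and A.~Santi, On Jordan classes for Vinberg's $\theta$-groups, arXiv:2007.02173.

\bibitem[Ga]{Ga} T.~Gaffney, Multiple points, chaining and Hilbert schemes, \emph{Amer. J. Math.} \textbf{110} (1988), 595--628.

\bibitem[Gi]{Gi} V.~Ginzburg, Isospectral commuting variety, the Harish-Chandra $\mathcal D$-module, and principal nilpotent pairs, \emph{Duke Math. J.} \textbf{161} (2012), 2023--2111.

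\bibitem[GL]{GL} T.~Gaffney and R.~Lazarsfeld, On the ramification of branched coverings of $\mathbb P^n$, \emph{Invent. Math.} \textbf{59} (1980), 53--58.

\bibitem[Lu1]{Lu1} G.~Lusztig, On the finiteness of the number of unipotent classes, \emph{Invent. Math.} \textbf{34} (1976), 201--213.

\bibitem[Lu2]{Lu2} G.~Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, \emph{J. Amer. Math. Soc.} \textbf{4} (1991), 365--421.

\bibitem[Pa]{Pa} D.~Panyushev, On the irreducibility of commuting varieties associated with involutions of simple Lie algebras, \emph{Funct. Anal. Appl.} \textbf{38} (2004), 38--44.

\bibitem[Pat]{Pat} S.~Pattanayak, Dimensions and maximal-dimensional components of higher commuting varieties of symmetric pairs, arXiv:2610.17737.

\bibitem[Pr]{Pr} A.~Premet, Nilpotent commuting varieties of reductive Lie algebras, \emph{Invent. Math.} \textbf{154} (2003), 653--683.

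\bibitem[PY]{PY} D.~Panyushev and O.~Yakimova, Symmetric pairs and associated commuting varieties, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{143} (2007), 307--321; arXiv:math/0601534.

\bibitem[Ri]{Ri} R.~W.~Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups, \emph{Compositio Math.} \textbf{38} (1979), 311--327.

\bibitem[SY]{SY} H.~Sabourin and R.~W.~T.~Yu, On the irreducibility of the commuting variety of a symmetric pair associated to a parabolic subalgebra with abelian unipotent radical, arXiv:math/0407354.

\bibitem[Vi]{Vi} E.~B.~Vinberg, The Weyl group of a graded Lie algebra, \emph{Math. USSR-Izv.} \textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
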